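\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\G}{\mathcal{N}}
\newcommand{\sd}{\Sigma\Delta}

\title{The Optimal Reconstruction Rate for\\
$\Sigma\Delta$ Quantization of Compressed Sensing Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $m$ Gaussian measurements of a $k$-sparse signal $x\in\R^N$ are quantized by the greedy $r$th order $\sd$ scheme with step size $\delta$. The best known bound on the reconstruction error is of order $\Lambda^{-(r-1/2)}\delta$, where $\Lambda=m/(k\log(eN/k))$. We show that the correct exponent is $r+1/2$. For $m\le N$, a linear program recovers all $k$-sparse signals with $\delta\le\|x\|_2\le R$, with high probability and without dithering, to within a constant multiple of
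$$\frac{k\log(eNR/(k\delta))}{m}\,\Lambda^{-(r-1/2)}\,\delta .$$
For $k\ge4$ and $R\gtrsim\delta\log m$ we prove a lower bound of the same order, logarithms included, for every decoder. The upper bound extends to compressible signals and noisy measurements. With a dither, it extends to sub-Gaussian matrices and to arbitrarily small signals.
\end{abstract}

\section{Introduction}

Compressed sensing recovers a sparse or nearly sparse vector $x\in\R^N$ from $m$ linear measurements $y=\Phi x$. Write $\Sigma_k^N$ for the set of vectors with at most $k$ nonzero entries, and $\sigma_k(x)$ for the $\ell_1$ distance from $x$ to this set. If $\Phi$ has independent $\G(0,1)$ entries and $m\gtrsim k\log(eN/k)$, then $\ell_1$-minimization recovers all of $\Sigma_k^N$ and is robust to noise \cite{CRT,Donoho}. A digital device, however, stores only a quantized version $q\in(\delta\Z)^m$ of $y$. Once the quantizer and its step size $\delta$ are fixed, accuracy can be gained only by taking more measurements. We determine the rate of this gain for the standard $\sd$ quantizer of any given order.

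\subsection*{$\sd$ quantization in compressed sensing}

Let $D$ be the $m\times m$ matrix with $1$ on the diagonal, $-1$ on the subdiagonal and $0$ elsewhere. The greedy $r$th order $\sd$ scheme, recalled in Section~\ref{sec:back}, maps $y$ to an output $q\in(\delta\Z)^m$ and a state $u\in\R^m$ such that
\begin{equation}\label{eq:sd}
y-q=D^ru,\qquad \|u\|_\infty\le\delta/2 .
\end{equation}
G\"unt\"urk, Powell, Saab and Y{\i}lmaz \cite{GPSY} applied this scheme to compressed sensing. They showed that support recovery followed by a Sobolev dual frame gives
\begin{equation}\label{eq:gpsy}
\|x-\hat x\|_2\lesssim_r\lambda^{-\alpha(r-1/2)}\delta,\qquad \lambda:=m/k .
\end{equation}
This holds for $\alpha\in(0,1)$ and $\lambda\gtrsim_{r,\alpha}(\log N)^{1/(1-\alpha)}$, uniformly over those $x\in\Sigma_k^N$ whose nonzero entries all exceed $C\delta$ in magnitude. Sub-Gaussian matrices were treated in \cite{KSY,FK}.

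Saab, Wang and Y{\i}lmaz \cite{SWY} removed the condition on the entries and allowed noisy measurements $y=\Phi x+\nu$. One of their two decoders is
\begin{equation}\label{eq:dec}
(\hat x,\hat\nu)\in\arg\min_{(z,\nu')}\|z\|_1\quad\text{subject to}\quad
\|D^{-r}(\Phi z+\nu'-q)\|_\infty\le\frac\delta2,\quad\|\nu'\|_2\le\epsilon\sqrt m ,
\end{equation}
which is a linear program when $\epsilon=0$. For $k\log(N/k)\lesssim\ell\le m$, $\Lambda:=m/\ell$ and $\|\nu\|_\infty\le\epsilon$, they proved
\begin{equation}\label{eq:swy}
\|x-\hat x\|_2\lesssim_r\Lambda^{-(r-1/2)}\delta+\frac{\sigma_k(x)}{\sqrt k}+\sqrt\Lambda\,\epsilon .
\end{equation}
To our knowledge this is the best bound available for a $\sd$ scheme of order $r$ with Gaussian measurements. Later work has carried such bounds over to structured matrices \cite{Wang,FKS,HS}. Faster decay is known if one changes the encoder, by letting $r$ grow with $m$ \cite{KSY,SWY}, by using beta encoders \cite{CG,HS}, or by computing thresholds from intermediate reconstructions \cite{BFNPW}. Here the encoder remains that of \cite{GPSY}.

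\subsection*{Consistent reconstruction from oversampled data}

The proofs of \eqref{eq:gpsy} and \eqref{eq:swy} use the state only through the bound $\|u\|_2\le\delta\sqrt m/2$. The constraint in \eqref{eq:dec} contains more information: up to ties, it says that the estimate would be quantized to the observed $q$. Such estimates are called \emph{consistent}.

The idea that consistency improves the order of accuracy goes back to Thao and Vetterli \cite{TV1}, who also gave lower bounds for $\sd$ modulation of periodic bandlimited signals \cite{TV2}. For memoryless quantization, the error cannot decay faster than $\lambda^{-1}$ \cite{GVT}, and consistent estimates attain this power under dithering or a uniform noise model \cite{PW,Jacques}. The closest result of this kind is due to Jacques \cite{Jacques}, who treats dithered Gaussian measurements of sparse vectors with a decoder that searches over $\Sigma_k^N$. These arguments rely on the independence of the individual constraints. In \eqref{eq:dec} there is no dither, and the rows of $D^{-r}\Phi$ are strongly dependent.

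\subsection*{Contributions}

Throughout, $c$ and $C$ denote positive constants that depend only on $r$ and may change from line to line. Given $\ell$ and $\Lambda=m/\ell$, put
\begin{equation}\label{eq:kappa}
\kappa(R):=\min\Big\{1,\ \frac{\ell+k\log(\Lambda R/\delta)}{m}\Big\},\qquad R\ge\delta .
\end{equation}
Up to a logarithm, $\kappa(R)$ is $1/\Lambda$. Our first result multiplies the quantization term in \eqref{eq:swy} by this factor.

\begin{bigthm}\label{thm:A}
Let $\Phi$ be an $m\times N$ matrix with i.i.d.~$\G(0,1)$ entries, let $1\le k\le N$ and $k\log(eN/k)\le\ell\le cm$, and set $\Lambda=m/\ell$. With probability at least $1-e^{-\ell}$, the following holds for all $x\in\R^N$, $\epsilon\ge0$ and $\nu\in\R^m$ with $\|\nu\|_2\le\epsilon\sqrt m$. Let $q$ be the greedy $r$th order $\sd$ quantization of $\Phi x+\nu$, and let $\kappa=\kappa(\max\{\|x\|_2,\delta\})$. If
\begin{equation}\label{eq:size}
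\|x\|_2\ge\delta\min\big\{1,\ C\kappa^{r-1/2}\log(e/\kappa)\big\},
\end{equation}
then every solution of \eqref{eq:dec} satisfies
\begin{equation}\label{eq:main}
\|x-\hat x\|_2\lesssim_r\kappa\,\Lambda^{-(r-1/2)}\delta+\frac{\sigma_k(x)}{\sqrt k}+\sqrt\Lambda\,\epsilon .
\end{equation}
\end{bigthm}

For comparison with \cite{GPSY}, take $\epsilon=0$ and $x\in\Sigma_k^N$. If $m\le N$, $\delta\le\|x\|_2\le N\delta$, and $\lambda$ is as in \eqref{eq:gpsy}, then \eqref{eq:main} gives
$$\|x-\hat x\|_2\lesssim_r\lambda^{-\alpha(r+1/2)}\delta .$$
For Gaussian frames, that is, $N=k=\ell$, the error is $\lesssim_r\lambda^{-(r+1/2)}\log(\lambda\|x\|_2/\delta)\,\delta$ whenever $\|x\|_2\ge\delta$. Our second result limits what any decoder can do.

\begin{bigthm}\label{thm:B}
Let $\Phi$ be as above, $4\le k\le N$, $\ell=k\log(eN/k)\le m$, $\Lambda=m/\ell$, and $R\ge C\delta\log(em)$. With probability at least $1-Ce^{-c\ell}-1/m$, both of the following hold for the greedy $r$th order scheme.
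\begin{itemize}
\item[\rm(i)] There is $x\in\Sigma_k^N$ with $\|x\|_2\ge c\Lambda^{-(r-1/2)}\delta$ such that $\Phi x$ and $-\Phi x$ are both quantized to $0$.
\item[\rm(ii)] There are $x,x'\in\Sigma_k^N$ such that $\Phi x$ and $\Phi x'$ have the same quantization and
$$\|x-x'\|_2\ge c\min\Big\{1,\frac{\ell+k\log(R/\delta)}{m}\Big\}\Lambda^{-(r-1/2)}\delta .$$
These two vectors have the same support, their norms lie in $[R/8,R]$, and their nonzero entries are at least $R/(6\sqrt k)$ in magnitude.
\end{itemize}
\end{bigthm}

If $m\le N$, then $k\log\Lambda\le\ell$ and the two theorems match. Thus, when $k\ge4$, $R\ge C\delta\log(em)$ and $Ck\log(eNR/(k\delta))\le m\le N$, we have with high probability
\begin{equation}\label{eq:minimax}
\inf_{\Psi}\ \sup_{\substack{x\in\Sigma_k^N\\ \delta\le\|x\|_2\le R}}\|x-\Psi(q)\|_2\ \asymp_r\
\frac{k\log\frac{eNR}{k\delta}}{m}\left(\frac{k\log\frac{eN}{k}}{m}\right)^{r-1/2}\delta .
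\end{equation}
The infimum is over all decoders $\Psi$, which may depend on $\Phi$. We note three further consequences.
\begin{itemize}
\item The first order scheme has exponent $3/2$, so it already beats the limit $\lambda^{-1}$ of memoryless quantization. The bounds \eqref{eq:gpsy} and \eqref{eq:swy} show this only for $r\ge2$.
\item By Theorem~\ref{thm:B}(i), the exponent $r-1/2$ is sharp on a ball centered at the origin. For $m\le N$, Theorem~\ref{thm:A} shows that only signals of norm $\lesssim_r\Lambda^{-(r-1/2)}\log(\Lambda)\,\delta$ are responsible. In particular \eqref{eq:size} is necessary up to the logarithm.
\item The lower bound in (ii) persists if the decoder is told the support. For $R\gtrsim\delta\sqrt k$, it also persists under the size condition of \cite{GPSY}.
\end{itemize}

The proof of Theorem~\ref{thm:A} rests on the times at which the state comes close to $\pm\delta/2$. Each such time gives a nearly tight one-sided constraint on the error. We show that these times are plentiful for all admissible signals at once. We then combine $r+1$ of them at a time in a divided difference, which cancels the memory of $D^{-r}$ and restores independence.

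Section~\ref{sec:back} fixes notation. Section~\ref{sec:error} bounds the error in terms of how close the state comes to its extreme values. Section~\ref{sec:state} studies the state and proves Theorem~\ref{thm:A}. Section~\ref{sec:lower} proves Theorem~\ref{thm:B}, and Section~\ref{sec:ext} treats sub-Gaussian matrices and lists what remains open.

\section{Background on the greedy $\sd$ quantizer}\label{sec:back}

All our statements are invariant under scaling, so we take $\delta=1$ in the proofs. We use the letter $D$ for difference matrices of every size, and write $\T=\R/\Z$.

\subsection*{The state modulo one}

Starting from $u_t=0$ for $t\le0$, the greedy scheme lets $q_t$ be an integer nearest to
$$y_t+\sum_{j=1}^r(-1)^{j-1}\binom rju_{t-j},$$
and lets $u_t$ be this number minus $q_t$. Ties may be broken in any way. This gives \eqref{eq:sd}. We have
\begin{equation}\label{eq:kernel}
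(D^{-r}y)_t=\sum_{j\le t}\pi_r(t-j)\,y_j,\qquad\pi_r(z):=\binom{z+r-1}{r-1}.
\end{equation}
Both $D^r$ and $D^{-r}$ are integer matrices, so $D^{-r}$ induces a measure preserving bijection of $\T^m$, and
\begin{equation}\label{eq:mod}
u\equiv D^{-r}y\pmod{\Z^m}.
\end{equation}
Moreover,
\begin{equation}\label{eq:cell}
q'\in\Z^m\ \text{ and }\ \|D^{-r}(y-q')\|_\infty<\tfrac12\quad\Longrightarrow\quad q=q',
\end{equation}
because $D^{-r}(q-q')$ is then an integer vector of supremum norm less than $1$.

A Gaussian variable of standard deviation $\sigma$, reduced modulo $1$, has a density $g_\sigma$ whose Fourier coefficients have modulus $e^{-2\pi^2\sigma^2j^2}$, $j\in\Z$. Summing over $j\ne0$ gives, whatever the mean,
\begin{equation}\label{eq:wrap}
\|g_\sigma-1\|_\infty\le\frac1{2\sigma}\quad(\sigma>0),\qquad\|g_\sigma-1\|_\infty\le e^{-\sigma^2}\quad(\sigma\ge1).
\end{equation}

\subsection*{Blocks and windows}

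Let $a\ge1$ be an integer such that $b:=(2r+1)a\le m$, and let $L:=\lfloor m/b\rfloor\ge m/(2b)$. For $1\le i\le L$ and $0\le j\le r$, define the \emph{block} $B_i$ and the \emph{window} $W_{i,j}\subset B_i$ by
$$B_i:=(i-1)b+\{1,\dots,b\},\qquad W_{i,j}:=(i-1)b+2ja+\{1,\dots,a\}.$$
Distinct windows of a block are at distance more than $a$. We call a state $u$ \emph{$\theta$-tight} on $B_i$ if each window $W_{i,j}$ contains a time $t$ with
$$(-1)^{r-j}u_t\ge\tfrac12-\theta .$$
Every state is $1$-tight on every block.

Let $y^{(i)}\in\R^b$ be the restriction of $y\in\R^m$ to $B_i$. For $v\in\R^b$ and $y\in\R^m$, set
$$|v|_*:=b^{-1/2}\|D^{-1}v\|_\infty,\qquad\|y\|_*:=\frac1L\sum_{i=1}^L|y^{(i)}|_* .$$
By Cauchy--Schwarz, and since $D^{-1}$ has norm $b$ on $\ell_\infty^b$,
\begin{equation}\label{eq:norms}
|v|_*\le\|v\|_2,\qquad\|y\|_*\le L^{-1/2}\|y\|_2,\qquad\|D^{-r}v\|_\infty\le b^{r-1/2}|v|_* .
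\end{equation}
Splitting the sum \eqref{eq:kernel} at the start of $B_i$ gives, for $t\in B_i$,
\begin{equation}\label{eq:split}
(D^{-r}y)_t=p_i(t)+(D^{-r}y^{(i)})_{t-(i-1)b},\qquad p_i(t):=\sum_{j\le(i-1)b}\pi_r(t-j)\,y_j .
\end{equation}
Thus the past enters a block only through a polynomial $p_i$ of degree less than $r$.

\section{Reconstruction error bound for tight states}\label{sec:error}

\subsection{A one-sided functional}

For $\mathbf t=(t_0,\dots,t_r)\in W_{1,0}\times\dots\times W_{1,r}$ and $f\in\R^b$, consider the divided difference
$$f[\mathbf t]:=\sum_{j=0}^r\frac{f_{t_j}}{\prod_{j'\ne j}(t_j-t_{j'})} .$$
The coefficient of $f_{t_j}$ has sign $(-1)^{r-j}$ and magnitude at most $a^{-r}$. If $f$ is a polynomial of degree at most $r$, then $f[\mathbf t]$ is its coefficient of $t^r$. Define
$$F(v):=r!\,\sqrt b\,\min_{\mathbf t}\,(D^{-r}v)[\mathbf t],\qquad v\in\R^b .$$
This function is positively homogeneous. Put $K:=(r+1)!\,(2r+1)^r$ and $\mathbf e:=b^{-1/2}(1,\dots,1)\in\R^b$.

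\begin{lemma}\label{lem:F}
\begin{itemize}
\item[\rm(i)] $|F(v)-F(v')|\le K|v-v'|_*$, and $F(v+\xi\mathbf e)=F(v)+\xi$ for $\xi\in\R$.
\item[\rm(ii)] If $u$ is $\theta$-tight on $B_i$ and $\|u+D^{-r}y\|_\infty\le\frac12$, then $F(y^{(i)})\le K\theta b^{1/2-r}$.
\item[\rm(iii)] There is $\beta=\beta(r)\in(0,1/8)$ such that $g\sim\G(0,I_b)$ satisfies $\E|g|_*\le2$ and $\Prob(F(g)\ge1)\ge8\beta$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:norms}, each linear form in the minimum is bounded in magnitude by $r!\sqrt b\,(r+1)a^{-r}b^{r-1/2}|v|_*=K|v|_*$. Each of them equals $1$ at $\mathbf e$, because $(D^{-r}\mathbf e)_t=b^{-1/2}\binom{t+r-1}{r}$.

(ii) Choose $t_j\in W_{i,j}$ with $(-1)^{r-j}u_{t_j}\ge\frac12-\theta$. Then $(-1)^{r-j}(D^{-r}y)_{t_j}\le\theta$ for every $j$, so the divided difference of $D^{-r}y$ at these times is at most $(r+1)a^{-r}\theta$. The polynomial $p_i$ in \eqref{eq:split} contributes nothing to it, and the claim follows.

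(iii) Doob's $L^2$ inequality gives $\E|g|_*\le2$. Write $g=\xi\mathbf e+g'$ with $\xi=\langle g,\mathbf e\rangle$, so that $\xi\sim\G(0,1)$ is independent of $g'$. Since $|\mathbf e|_*=1$, we have $\E|g'|_*\le3$ and hence $\Prob(|g'|_*\le6)\ge\frac12$. By (i), $F(g)\ge\xi-K|g'|_*$. We may therefore take $8\beta=\frac12\Prob(\xi\ge1+6K)$.
\end{proof}

\subsection{Implication for the decoder}

\begin{prop}\label{prop:dec}
Let $\ell\ge k\log(eN/k)$ and $L\ge C\ell$. With probability at least $1-\frac12e^{-\ell}$, the Gaussian matrix $\Phi$ has the following two properties.
\begin{itemize}
\item[\rm(i)] $\|\Phi h\|_*\le6\|h\|_2+6\|h\|_1/\sqrt k$ for all $h\in\R^N$.
\item[\rm(ii)] Let $x\in\R^N$, $\|\nu\|_2\le\epsilon\sqrt m$ and $\theta\ge0$ be arbitrary. If the state produced by $\Phi x+\nu$ is $\theta$-tight on all but at most $2\beta L$ blocks, then every solution of \eqref{eq:dec} satisfies
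$$\|x-\hat x\|_2\lesssim_r\theta\,b^{1/2-r}+\frac{\sigma_k(x)}{\sqrt k}+\sqrt b\,\epsilon .$$
\end{itemize}
\end{prop}

\begin{proof}
Set $M:=13K/\beta$, $k':=\lceil4M\rceil^2k$ and $\rho:=\beta/(12K)$. For each support of size $\min\{k',N\}$, take a $\rho$-net of the corresponding unit sphere with at most $(3/\rho)^{k'}$ points. The union $\mathcal Q$ of these nets satisfies $\log|\mathcal Q|\le C\ell$.

Fix $h_0\in\mathcal Q$. The vectors $(\Phi h_0)^{(i)}$ are independent and standard Gaussian. By \eqref{eq:norms}, Lemma~\ref{lem:F}(iii) and Gaussian concentration,
\begin{equation}\label{eq:conc}
\Prob(\|\Phi h_0\|_*>3)\le e^{-L/2}.
\end{equation}
By Lemma~\ref{lem:F}(iii) and Chernoff's bound, $F((\Phi h_0)^{(i)})\ge1$ holds for at least $4\beta L$ indices $i$, except with probability at most $e^{-\beta L}$. Since $L\ge C\ell$, with probability at least $1-\frac12e^{-\ell}$ neither failure occurs for any $h_0\in\mathcal Q$. We work on this event.

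The maximum $S$ of $\|\Phi h\|_*$ over $k'$-sparse unit vectors satisfies $S\le3+\rho S$, so $S\le6$. Let $h$ be such a vector and $h_0$ a point of the corresponding net with $\|h-h_0\|_2\le\rho$. Then $\|\Phi(h-h_0)\|_*\le\beta/(2K)$, so $K|(\Phi(h-h_0))^{(i)}|_*>\frac12$ for at most $\beta L$ indices $i$. By Lemma~\ref{lem:F}(i) and homogeneity,
\begin{equation}\label{eq:many}
\#\big\{i:\ F((\Phi h)^{(i)})\ge\tfrac12\|h\|_2\big\}\ge3\beta L\qquad\text{for every $k'$-sparse }h .
\end{equation}

For general $h$, write $h=h_1+h_2+\cdots$, where $h_1$ retains the $k'$ largest entries in magnitude, $h_2$ the next $k'$, and so on. Then $\|h_j\|_2\le\|h_{j-1}\|_1/\sqrt{k'}$ for $j\ge2$, and hence
\begin{equation}\label{eq:tail}
\|h-h_1\|_2\le\frac{\|h\|_1}{\sqrt{k'}},\qquad\|\Phi(h-h_1)\|_*\le\frac{6\|h\|_1}{\sqrt{k'}} .
\end{equation}
Together with $S\le6$, this proves (i).

For (ii), let $h=\hat x-x$ and $y=\Phi h+\hat\nu-\nu$. Feasibility of $(\hat x,\hat\nu)$ says that $\|u+D^{-r}y\|_\infty\le\frac12$. By \eqref{eq:many} applied to $h_1$, and by Lemma~\ref{lem:F}(i) and (ii), at least $\beta L$ indices $i$ satisfy
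$$\tfrac12\|h_1\|_2\le F((\Phi h_1)^{(i)})\le K\theta b^{1/2-r}+K\,|(y-\Phi h_1)^{(i)}|_* .$$
Averaging over these indices and using \eqref{eq:tail}, we obtain
$$\|h\|_2\le2K\theta b^{1/2-r}+\frac{2K}\beta\|\hat\nu-\nu\|_*+\frac{M\|h\|_1}{\sqrt{k'}} .$$
By \eqref{eq:norms}, $\|\hat\nu-\nu\|_*\le2\epsilon\sqrt{m/L}\le2\epsilon\sqrt{2b}$. The pair $(x,\nu)$ is feasible, so $\|\hat x\|_1\le\|x\|_1$. This gives the usual inequality $\|h\|_1\le2\sqrt k\|h\|_2+2\sigma_k(x)$. The last term above is therefore at most $\frac12\|h\|_2+\sigma_k(x)/(2\sqrt k)$, and (ii) follows.
\end{proof}

Counting the blocks on which a functional is large, as in \eqref{eq:many}, is in the spirit of Mendelson's small-ball method \cite{Mendelson}. Linear condensation of noise-shaped data over blocks appears in \cite{CG,HS}. The minimum in the definition of $F$ is what allows our sampling times to depend on the signal.

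\section{The $\sd$ state of compressed sensing measurements}\label{sec:state}

With $\theta=1$ and $b\asymp_r\Lambda$, Proposition~\ref{prop:dec} reproduces \eqref{eq:swy}. We now show that $\theta$ can be taken much smaller.

\subsection{Visits to a short arc}

\begin{lemma}\label{lem:hit}
There is $C_0=C_0(r)\ge1$ with the following property. Let $g\sim\G(0,I_n)$ and
$$\sigma\ge\mu_n:=C_0\,n^{1/2-r}\log(en).$$
Let $f\in\R^n$ be arbitrary, let $X=\sigma D^{-r}g+f$, and let $I\subset\T$ be an arc of length at least $1/n$. Then, with probability at least $1/12$, some $X_t$ lies in $I$ modulo $1$.
\end{lemma}

\begin{proof}
We may assume $|I|=1/n$. Fix a smooth function $\chi$ that equals $0$ on $(-\infty,0]$ and $1$ on $[\frac12,\infty)$. For $n/2\le i\le n$, define $\phi,\psi\in\R^n$ by
$$\phi_t=\chi(t/n),\qquad\psi_t=\chi(t/n)\,\frac{t-i}n .$$
As functions of a real variable $t\le n$, both vanish for $t\le0$ and have $r$th derivative $O_r(n^{-r})$. Hence $\|D^r\phi\|_2$ and $\|D^r\psi\|_2$ are at most $C_0n^{1/2-r}$ for a suitable $C_0\ge1$.

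For $v\in\R^n$, the standard deviation of $\langle v,X\rangle$ is $\sigma\|(D^{-r})^{\top}v\|_2$. Since $\langle v,\phi\rangle=\langle(D^{-r})^{\top}v,D^r\phi\rangle$, and likewise for $\psi$, this standard deviation is at least
$$\omega\max\{|\langle v,\phi\rangle|,|\langle v,\psi\rangle|\},\qquad\omega:=\log(en).$$
Using $\phi$, we see that $X_i$ has standard deviation at least $\omega$. Using $\psi$, we see that for $j>i$ and every real $\alpha$, the variable $X_j-\alpha X_i$ has standard deviation at least $\omega(j-i)/n$. The same bound therefore holds for the conditional standard deviation of $X_j$ given $X_i$.

Let $A_i$ be the event that $X_i\in I$ modulo $1$. By \eqref{eq:wrap},
$$\Prob(A_i)\ge\frac1{2n},\qquad\Prob(A_j\mid A_i)\le\frac1n+\frac1{2\omega(j-i)}\quad(j>i).$$
The count $Z=\sum_{n/2\le i\le n}\mathbf 1_{A_i}$ thus satisfies $\E Z\ge\frac14$ and
$$\E Z^2\le\E Z\,\Big[1+2\sum_{1\le d\le n/2}\Big(\frac1n+\frac1{2\omega d}\Big)\Big]\le3\,\E Z .$$
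Hence $\Prob(Z>0)\ge(\E Z)^2/\E Z^2\ge1/12$.
\end{proof}

\subsection{Perturbations of the input}

A small perturbation $w$ of the input can change the state completely, because $D^{-r}w$ accumulates over time. However, only $e^{CL}$ essentially different accumulations are possible.

\begin{lemma}\label{lem:drift}
There is a deterministic set $\mathcal F\subset\R^m$ with $|\mathcal F|\le e^{CL}$ and the following property. If $b^{r-1/2}\|w\|_*\le\beta/2$, then some $f\in\mathcal F$ satisfies $\max_{t\in B_i}|(D^{-r}w)_t-f_t|<1$ for all but at most $\beta L$ indices $i$.
\end{lemma}

\begin{proof}
On the $r$-dimensional space of polynomials of degree less than $r$, let $\|p\|_{(i)}$ be the maximum of $|p|$ over the real interval $[(i-1)b,ib]$. Rescaling and equivalence of norms give $\|p\|_{(i+1)}\le C\|p\|_{(i)}$. For each $i$, fix a maximal $\frac14$-separated set $\Gamma_i$ for $\|\cdot\|_{(i)}$ that contains $0$.

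Given $w$, put $\alpha_i=b^{r-1/2}|w^{(i)}|_*$, so that $\sum_i\alpha_i\le\beta L/2$. Let $p_i$ be the polynomials associated with $w$ in \eqref{eq:split}. Then $p_1=0$ and
$$p_{i+1}(t)-p_i(t)=\sum_{j\in B_i}\pi_r(t-j)\,w_j .$$
For $t\in[ib,(i+1)b]$, the weights $\pi_r(t-j)$ are positive, nonincreasing in $j$, and at most $Cb^{r-1}$. Summation by parts gives $\|p_{i+1}-p_i\|_{(i+1)}\le C\alpha_i$.

Choose $\tilde p_i\in\Gamma_i$ with $\|p_i-\tilde p_i\|_{(i)}\le\frac14$ and $\tilde p_1=0$. Define $f_t=\tilde p_i(t)$ for $t\in B_i$, and $f_t=0$ for $t>Lb$. By \eqref{eq:norms} and \eqref{eq:split}, we have $|(D^{-r}w)_t-f_t|\le\frac14+\alpha_i$ on $B_i$. At most $\beta L$ of the $\alpha_i$ exceed $\frac12$, so $f$ has the required property.

Let $\mathcal F$ consist of all vectors $f$ that arise in this way. To count them, put $n_i=\lfloor\alpha_i\rfloor+1$. These are positive integers with sum at most $2L$, so there are at most $\binom{2L}L\le4^L$ possible sequences $(n_i)$. By the triangle inequality, $\|\tilde p_{i+1}-\tilde p_i\|_{(i+1)}\le Cn_i$. Given $n_i$ and $\tilde p_i$, a volume comparison leaves at most $(Cn_i)^r$ choices for $\tilde p_{i+1}$. Finally $\prod_in_i\le2^L$ by the arithmetic-geometric mean inequality, and so $|\mathcal F|\le4^L(2C)^{rL}$.
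\end{proof}

\begin{prop}\label{prop:tight}
Let $1\le n\le a$ be an integer, and fix $x_0\in\R^N$ with $\|x_0\|_2\ge\mu_n$. With probability at least $1-n\exp(CL-cm/n)$, the following holds for every $w\in\R^m$. The state produced by $\Phi x_0+w$ is $\theta$-tight on all but at most $2\beta L$ blocks, where
$$\theta=\frac4n+\frac8\beta\,b^{r-1/2}\|w\|_* .$$
\end{prop}

\begin{proof}
Fix $f\in\mathcal F$ and a positive multiple $\vartheta\le\frac14$ of $1/n$. Call the window $W_{i,j}$ \emph{missed} if it contains no $t$ with
$$(-1)^{r-j}(D^{-r}\Phi x_0+\vartheta f)_t\in[\tfrac12-2\vartheta,\tfrac12-\vartheta]+\Z .$$
Each window contains $\lfloor a/n\rfloor$ disjoint intervals of $n$ consecutive times. Condition on the entries of $\Phi x_0$ that precede one such interval. By \eqref{eq:kernel}, the restriction of $D^{-r}\Phi x_0+\vartheta f$ to that interval then has the form required in Lemma~\ref{lem:hit}, with $\sigma=\|x_0\|_2$. Applying the lemma to these intervals in their order in time, we find that any $H$ given windows are all missed with probability at most $\exp(-H\lfloor a/n\rfloor/12)$.

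There are $(r+2)^L$ ways to select at most one window from each block. The probability that more than $\beta L$ blocks contain a missed window is therefore at most
$$(r+2)^L\exp\big(-\beta L\lfloor a/n\rfloor/12\big)\le\exp(CL-cm/n),$$
where we used $L\lfloor a/n\rfloor\ge m/(4(2r+1)n)$. By a union bound, with the stated probability this happens for no pair $(f,\vartheta)$.

Now let $w$ be given, and let $\vartheta$ be the least positive multiple of $1/n$ with $\vartheta\ge2b^{r-1/2}\|w\|_*/\beta$. Then $4\vartheta\le\theta$. If $\vartheta>\frac14$, then $\theta>1$ and there is nothing to prove. Otherwise, apply Lemma~\ref{lem:drift} to $w/\vartheta$ to obtain $f$. On all but at most $2\beta L$ blocks, no window is missed and $|(D^{-r}w)_t-\vartheta f_t|<\vartheta$ throughout. In such a block, each window $W_{i,j}$ contains a time $t$ with
$$(-1)^{r-j}\big(D^{-r}(\Phi x_0+w)\big)_t\in(\tfrac12-3\vartheta,\tfrac12)+\Z .$$
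The interval $(\frac12-3\vartheta,\frac12)$ lies inside $(-\frac12,\frac12)$. Hence \eqref{eq:mod} and $|u_t|\le\frac12$ give $(-1)^{r-j}u_t>\frac12-3\vartheta\ge\frac12-\theta$.
\end{proof}

\subsection{Uniform recovery}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We choose small constants $1>c_1\ge c_2\ge c_3>0$, in this order. Let $a=\lfloor c_1\Lambda\rfloor$. We have $a\ge1$ if the constant $c$ in the theorem is at most $c_1$. Then $b\asymp_r\Lambda$ and $L\asymp_r\ell$, and for small $c_1$ Proposition~\ref{prop:dec} applies. Assume that its conclusions hold. Taking $\theta=1$ gives, for every $x$,
\begin{equation}\label{eq:crude}
\|x-\hat x\|_2\lesssim_r\Lambda^{1/2-r}+\frac{\sigma_k(x)}{\sqrt k}+\sqrt\Lambda\,\epsilon .
\end{equation}

\emph{The nets.} Consider $R\in\{1,2,4,\dots\}$ with $\kappa(R)\le c_3$, and put
$$E_R:=\ell+k\log(\Lambda R)=m\,\kappa(R),\qquad n:=\lfloor c_2/\kappa(R)\rfloor .$$
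Since $\kappa(R)\ge1/\Lambda$, we have $1\le n\le a$. For each support of size $\min\{2k,N\}$, take a maximal $\Lambda^{-r-1/2}$-separated set of vectors $z$ carried by that support with $\mu_n\le\|z\|_2\le R$. The union $\mathcal X_R$ of these sets satisfies
$$|\mathcal X_R|\le(eN/k)^{2k}(3R\Lambda^{r+1/2})^{2k}\le e^{CE_R}.$$
Also $L+\log n\le CE_R$ and $m/n\ge E_R/c_2$, where $C$ does not depend on $c_2$. For small $c_2$, the conclusion of Proposition~\ref{prop:tight} therefore holds for all $x_0\in\mathcal X_R$, except with probability at most $e^{-3E_R}\le e^{-3\ell}R^{-3}$. The sum of these probabilities over $R$ is less than $\frac12e^{-\ell}$. We assume from now on that the conclusion holds for all these $R$ and $x_0$.

\emph{A given signal.} Let $x$ satisfy \eqref{eq:size}, and let $R$ be the least power of $2$ with $R\ge\max\{\|x\|_2,1\}$. Then $\kappa\le\kappa(R)\le2\kappa$. If $\kappa(R)>c_3$, then \eqref{eq:crude} implies \eqref{eq:main}.

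Otherwise $c_2/(4\kappa)\le n\le1/\kappa$, and so $2\mu_n\le C\kappa^{r-1/2}\log(e/\kappa)$ with $C$ independent of $c_3$. We use this $C$ in \eqref{eq:size}, and take $c_3$ so small that the right side is at most $1$ whenever $\kappa\le c_3$. Then \eqref{eq:size} gives $\|x\|_2\ge2\mu_n$.

Let $z$ retain the $\min\{2k,N\}$ largest entries of $x$ in magnitude. Then $\|x-z\|_1\le\sigma_k(x)$ and $\|x-z\|_\infty\le\sigma_k(x)/k$, so $\|x-z\|_2\le\sigma_k(x)/\sqrt k$. If $\|z\|_2<\mu_n$, then $\sigma_k(x)/\sqrt k\ge\mu_n\ge\Lambda^{1/2-r}$, and again \eqref{eq:crude} implies \eqref{eq:main}.

In the remaining case there is $x_0\in\mathcal X_R$ such that $z-x_0$ is $2k$-sparse and $\|z-x_0\|_2\le\Lambda^{-r-1/2}$. The input of the quantizer is $\Phi x_0+w$ with
$$w=\Phi(z-x_0)+\Phi(x-z)+\nu .$$
By Proposition~\ref{prop:dec}(i) and \eqref{eq:norms},
$$\|w\|_*\lesssim_r\Lambda^{-r-1/2}+\frac{\sigma_k(x)}{\sqrt k}+\sqrt\Lambda\,\epsilon .$$
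Proposition~\ref{prop:tight} now verifies the hypothesis of Proposition~\ref{prop:dec}(ii), with
$$\theta\,b^{1/2-r}\lesssim_r\kappa\Lambda^{1/2-r}+\|w\|_* .$$
Since $1/\Lambda\le\kappa$, this proves \eqref{eq:main}.
\end{proof}

\section{Lower bounds for arbitrary decoders}\label{sec:lower}

We first find a sparse direction to which the quantizer responds weakly. Using other columns of $\Phi$, we then find a signal whose state stays away from $\pm\frac12$. This signal can be moved in the weak direction without changing $q$.

In this section $k\ge4$ and $\ell=k\log(eN/k)\le m$. Put $s=\lfloor k/4\rfloor\ge k/7$ and $d=\lfloor N/k\rfloor\ge N/(2k)$. Fix disjoint sets $U_0,U_1,U_2\subset\{1,\dots,N\}$ of sizes $s$, $sd$ and $sd$. Both steps use the following instance of the Gilbert--Varshamov construction.

\begin{lemma}\label{lem:code}
For each integer $J\ge2$ there is $\mathcal C_J\subset\R^{sd}$ with $|\mathcal C_J|\ge(2dJ)^{s/4}$ and pairwise distances at least $\sqrt s/(2J)$. Each of its elements has exactly $s$ nonzero entries, all with magnitude in $[1,2]$.
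\end{lemma}

\begin{proof}
Take as letters the $Q=2dJ\ge4$ vectors in $\R^d$ with a single nonzero entry equal to $\pm(1+j/J)$, $0\le j<J$. Distinct letters are at distance at least $1/J$. Among words of length $s$, a Hamming ball of radius $s/4$ has at most $2^sQ^{s/4}$ elements. A maximal family with pairwise Hamming distances above $s/4$ thus has at least $Q^{3s/4}2^{-s}\ge Q^{s/4}$ members.
\end{proof}

\subsection*{A weak direction}

\begin{prop}\label{prop:weak}
There is $C_1=C_1(r)\ge1$ such that, with probability at least $1-Ce^{-c\ell}$, some $2s$-sparse unit vector $h$ supported in $U_1$ satisfies
$$\|h\|_\infty\le43/\sqrt k,\qquad\|D^{-r}\Phi h\|_\infty\le C_1\Lambda^{r-1/2}.$$
The event and the vector $h$ depend only on the columns of $\Phi$ indexed by $U_1$.
\end{prop}

\begin{proof}
We pass from a small ball estimate to a covering as in Kuelbs and Li \cite{KL}. Let $\gamma$ be the standard Gaussian measure on $\R^m$ and $\mathbb B$ the Euclidean unit ball. For $H\ge1$, the symmetric convex set
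$$V:=\{y:\ \|D^{-r}y\|_\infty\le(m/H)^{r-1/2}\}$$
has $\gamma(V)\ge e^{-AH}$ with $A=A(r)$, by Proposition~\ref{prop:small}. Put $t^2=4(A+1)H$ and $V':=V+t\mathbb B$. The Gaussian concentration inequality $\gamma(V)(1-\gamma(V+t\mathbb B))\le e^{-t^2/4}$ of \cite{Maurey} gives $\gamma(V')\ge1-e^{-H}$.

By symmetry, $\gamma(y+V)\ge e^{-\|y\|_2^2/2}\gamma(V)$. A maximal family of disjoint translates $y_i+V$ with $y_i\in t\mathbb B$ therefore has at most $e^{(3A+2)H}$ members. The sets $y_i+2V$ cover $t\mathbb B$, so the sets $y_i+3V$ cover $V'$.

Place $\mathcal C_2$ on the coordinates $U_1$. Since $(4d)^2\ge eN/k$, we have $\log|\mathcal C_2|\ge\ell/56$. We may assume that $\ell$ exceeds a large constant, as the probability bound is otherwise empty. Then $H=c\ell$ can be chosen so that $H\ge1$ and $e^{(3A+2)H}<|\mathcal C_2|/2$.

For $w\in\mathcal C_2$, the vector $\Phi w/(2\sqrt s)$ is a standard Gaussian vector times a scalar at most $1$. As $V'$ is convex and contains $0$, this vector lies in $V'$ with probability at least $1-e^{-H}$. By Markov's inequality, with probability at least $1-2e^{-H}$, at least half of these vectors lie in $V'$. Two of them then lie in the same set $y_i+3V$. So there are distinct $w,w'\in\mathcal C_2$ with
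$$\|D^{-r}\Phi(w-w')\|_\infty\le12\sqrt s\,(m/H)^{r-1/2}.$$
Since $\|w-w'\|_2\ge\sqrt s/4$ and $\|w-w'\|_\infty\le4$, we may take $h=(w-w')/\|w-w'\|_2$.
\end{proof}

\subsection*{A signal with room to move}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Condition on the columns indexed by $U_1$, and assume that the vector $h$ of Proposition~\ref{prop:weak} exists. Part (i) follows from \eqref{eq:cell} with $x=h/(4C_1\Lambda^{r-1/2})$.

For (ii), let $T=\operatorname{supp}h$ and set
$$\rho:=\frac R{3\sqrt k},\qquad J:=\lceil\sqrt R\,\rceil,\qquad\eta:=\frac1{1000}\min\Big\{1,\frac{\ell+k\log R}m\Big\}.$$
Place $\mathcal C_J$ on the coordinates $U_2$, and let $z_w:=\rho(\mathbf 1_{U_0}+w)$ for $w\in\mathcal C_J$. Note that $\|z_w\|_2\ge\rho\sqrt s\ge R/8$. For $w\ne w'$ and $t\in\R$,
$$\|w-w'\|_2\le\|w-tw'\|_2+2|1-t|\sqrt s\le\frac3\rho\,\|z_w-tz_{w'}\|_2 .$$
The distance from $z_w$ to the line $\R z_{w'}$ is thus at least $\rho\sqrt s/(6J)\ge\sqrt R/96$.

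It follows that $\Phi z_w$ has independent Gaussian entries of standard deviation at least $\sqrt R/96$, both unconditionally and given $\Phi z_{w'}$. Since $R\ge C\log(em)$, \eqref{eq:wrap} shows that each entry has a density modulo $1$ within $1/(8m^2)$ of $1$. In both cases, the density of $\Phi z_w$ on $\T^m$ therefore lies in $[1-\zeta,1+\zeta]$, where $\zeta=1/(4m)$.

Let $S\subset\T^m$ be the set of $y$ such that
$$D^{-r}(y+\rho\Phi\mathbf 1_T)\in(-\tfrac12+\eta,\tfrac12-\eta)^m+\Z^m .$$
This set is fixed by the conditioning, and its measure is $p=(1-2\eta)^m\ge e^{-4\eta m}$. We may assume $R\ge e^4$, so that $2dJ\ge(eN/k)R^{1/4}$ and $\log|\mathcal C_J|\ge(\ell+k\log R)/112$. Hence $p\,|\mathcal C_J|\ge e^{\ell/250}$.

Let $Z$ count the $w\in\mathcal C_J$ with $\Phi z_w\in S$ modulo $\Z^m$. The density bounds give
$$\E Z\ge(1-\zeta)p|\mathcal C_J|,\qquad\E Z^2\le\E Z\,\big(1+(1+\zeta)p|\mathcal C_J|\big),$$
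and so
$$\Prob(Z>0)\ge\frac{(\E Z)^2}{\E Z^2}\ge1-2\zeta-\frac1{p|\mathcal C_J|}\ge1-\frac1m-e^{-\ell/250}.$$
When $Z>0$, pick such a $w$ and set
$$x:=\rho\mathbf 1_T+z_w,\qquad x':=x+\frac{\eta}{C_1\Lambda^{r-1/2}}\,h .$$
By \eqref{eq:mod}, the state produced by $\Phi x$ has $\|u\|_\infty<\frac12-\eta$. Since $\|D^{-r}\Phi(x'-x)\|_\infty\le\eta$, \eqref{eq:cell} shows that $\Phi x'$ has the same quantization as $\Phi x$. The distance $\|x-x'\|_2$ is as claimed.

Finally, $\|x'-x\|_\infty\le43\eta/\sqrt k\le\rho/2$. Thus $x$ and $x'$ have the same support, of size at most $4s\le k$, and their nonzero entries have magnitudes in $[\rho/2,2\rho]$. Their norms lie between $\|z_w\|_2\ge R/8$ and $2\rho\sqrt k\le R$.
\end{proof}

\section{Remarks on extensions}\label{sec:ext}

\subsection{Sub-Gaussian matrices and dithering}

Theorem~\ref{thm:A} is false for matrices with independent random $\pm1$ entries. Let $e_1$ be the first coordinate vector. Then $\Phi e_1\in\Z^m$, and Kolmogorov's inequality gives $\|D^{-r}\Phi e_1\|_\infty\le4m^{r-1/2}$ with probability at least $15/16$. By \eqref{eq:cell}, the signals $e_1$ and $(1+m^{1/2-r}/10)e_1$ then produce the same output. A subtractive dither, as used for memoryless quantization in \cite{Jacques}, removes both this obstruction and the size condition.

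\begin{thm}\label{thm:dither}
Let the rows of $\Phi$ be independent copies of a centered random vector $\varphi$ such that, for some $\varsigma\ge1$ and all $h\in\R^N$,
$$\E\langle\varphi,h\rangle^2=\|h\|_2^2,\qquad\E e^{\langle\varphi,h\rangle}\le e^{\varsigma^2\|h\|_2^2/2}.$$
Let $\tau$ be uniform on $[-\delta/2,\delta/2]^m$ and independent of $\Phi$. Quantize $\Phi x+\nu+\tau$, and use $q-\tau$ in place of $q$ in \eqref{eq:dec}. Then Theorem~\ref{thm:A} holds without the condition \eqref{eq:size}, with constants depending on $r$ and $\varsigma$, and with probability taken over $(\Phi,\tau)$.
\end{thm}

\begin{proof}
Proposition~\ref{prop:dec} used the Gaussian law only through \eqref{eq:conc} and the bound $\Prob(F(v)\ge1)\ge8\beta$, where $v=(\Phi h_0)^{(i)}$ and $\|h_0\|_2=1$. In the present setting, Doob's inequalities give $\E|v|_*\le2$ and $\Prob(|v|_*>t)\le2e^{-t^2/(2\varsigma^2)}$. Hoeffding's inequality for sub-Gaussian variables then gives \eqref{eq:conc} with $e^{-cL}$ on the right.

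By Lemma~\ref{lem:F}(i), $F(v)\ge1$ whenever $|v-2\mathbf e|_*<1/K$. The entries of $v$ are i.i.d., centered, of unit variance, and have third absolute moment bounded in terms of $\varsigma$. The invariance principle for triangular arrays \cite{Prokhorov} shows that, along any sequence of such laws with $b\to\infty$,
$$\liminf\Prob\big(|v-2\mathbf e|_*<1/K\big)\ge\Prob\Big(\sup_{0\le t\le1}|\mathsf W(t)-2t|<1/K\Big)>0,$$
where $\mathsf W$ is Brownian motion. Let $16\beta$ be the last probability. Then $\Prob(F(v)\ge1)\ge8\beta$ for all $b\ge b_0(r,\varsigma)$. We ensure $b\ge b_0$ by decreasing $c$ in the hypothesis $\ell\le cm$.

Given $\Phi$, the vector $D^{-r}(\Phi x_0+\tau)$ is uniform on $\T^m$ for every $x_0$. In the proof of Proposition~\ref{prop:tight}, the windows are therefore missed independently, each with probability at most $e^{-a/n}$. That proposition thus holds for the input $\Phi x_0+\tau+w$ with no condition on $\|x_0\|_2$. The proof of Theorem~\ref{thm:A} now applies with $\mu_n$ replaced by $0$.
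\end{proof}

\subsection{Remaining questions}

When $m$ is much larger than $N$, Theorem~\ref{thm:A} contains the term $k\log\Lambda$ and Theorem~\ref{thm:B} does not. The bounds still match if $\Lambda$ is at most a fixed power of $NR/(k\delta)$, but in general they can differ by a factor $\log\Lambda$. We also do not know whether the hypothesis $R\ge C\delta\log(em)$ is needed in \eqref{eq:minimax}.

Our proofs use the fact that the greedy state is the fractional part of $D^{-r}y$. They apply to a finite alphabet that is never overloaded, but not to the coarse one-bit schemes covered by \cite{SWY}. Finally, the experiments in \cite{GPSY} suggest the intermediate exponent $r$ for reconstruction with Sobolev duals. Our upper bound concerns the decoder \eqref{eq:dec} and does not settle that question.

\appendix
\section{Small ball probabilities for $D^{-r}$}

Let $\mathsf W$ be Brownian motion, and let
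$$Y(t):=\int_0^\infty\frac{(t-z)_+^{r-1}}{(r-1)!}\,d\mathsf W(z)$$
be its $(r-1)$-fold integral, with $Y=\mathsf W$ for $r=1$ and $Y(t)=0$ for $t\le0$. We use the known estimate
\begin{equation}\label{eq:CL}
\Prob\Big(\sup_{0\le t\le1}|Y(t)|\le\varepsilon\Big)\ge\exp\big(-C\varepsilon^{-1/(r-1/2)}\big),\qquad0<\varepsilon\le1 .
\end{equation}
It is classical for $r=1$; see Chen and Li \cite{CL} for $r\ge2$.

\begin{prop}\label{prop:small}
There is $A=A(r)$ such that, for $g\sim\G(0,I_m)$ and all $H\ge1$,
$$\Prob\big(\|D^{-r}g\|_\infty\le(m/H)^{r-1/2}\big)\ge e^{-AH}.$$
\end{prop}

\begin{proof}
Let $G:=D^r(Y(1),\dots,Y(m))^\top$. Then $G_i=\int_0^\infty\mathsf B(i-z)\,d\mathsf W(z)$, where $\mathsf B$ is the cardinal B-spline of order $r$, supported on $[0,r]$. On the interval $(j-1,j)$, the nonzero translates $\mathsf B(i-\cdot)$ are those with $j\le i<j+r$, and they are linearly independent there. Hence there is $c\in(0,1]$ such that, for all $v\in\R^m$,
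$$\E\langle v,G\rangle^2=\sum_{j=1}^m\int_{j-1}^j\Big|\sum_{i=1}^mv_i\,\mathsf B(i-z)\Big|^2dz\ge c^2\|v\|_2^2 .$$
So $G$ is distributed as $cg$ plus an independent centered Gaussian vector. Anderson's inequality \cite{Anderson} says that adding such a vector cannot increase the probability of a symmetric convex set. Since $Y$ is self-similar of index $r-\frac12$, we get
\begin{align*}
\Prob\big(\|D^{-r}g\|_\infty\le(m/H)^{r-1/2}\big)
&\ge\Prob\Big(\max_{1\le i\le m}|Y(i)|\le c(m/H)^{r-1/2}\Big)\\
&\ge\Prob\Big(\sup_{0\le t\le1}|Y(t)|\le cH^{1/2-r}\Big).
\end{align*}
Now apply \eqref{eq:CL}.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Anderson} T.~W. Anderson. The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities. \emph{Proc. Amer. Math. Soc.} 6 (1955).

\bibitem{BFNPW} R.~Baraniuk, S.~Foucart, D.~Needell, Y.~Plan and M.~Wootters. Exponential decay of reconstruction error from binary measurements of sparse signals. \emph{IEEE Trans. Inform. Theory} 63 (2017).

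\bibitem{CRT} E.~Cand\`es, J.~Romberg and T.~Tao. Stable signal recovery from incomplete and inaccurate measurements. \emph{Comm. Pure Appl. Math.} 59 (2006).

\bibitem{CL} X.~Chen and W.~V. Li. Quadratic functionals and small ball probabilities for the $m$-fold integrated Brownian motion. \emph{Ann. Probab.} 31 (2003).

\bibitem{CG} E.~Chou and C.~S. G\"unt\"urk. Distributed noise-shaping quantization: I. Beta duals of finite frames and near-optimal quantization of random measurements. \emph{Constr. Approx.} 44 (2016). arXiv:1405.4628.

\bibitem{Donoho} D.~Donoho. Compressed sensing. \emph{IEEE Trans. Inform. Theory} 52 (2006).

\bibitem{FK} J.-M. Feng and F.~Krahmer. An RIP-based approach to $\Sigma\Delta$ quantization for compressed sensing. arXiv:1405.0237.

\bibitem{FKS} J.-M. Feng, F.~Krahmer and R.~Saab. Quantized compressed sensing for partial random circulant matrices. arXiv:1702.04711.

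\bibitem{GVT} V.~K. Goyal, M.~Vetterli and N.~T. Thao. Quantized overcomplete expansions in $\R^N$: analysis, synthesis, and algorithms. \emph{IEEE Trans. Inform. Theory} 44 (1998).

\bibitem{GPSY} C.~S. G\"unt\"urk, A.~Powell, R.~Saab and \"O.~Y{\i}lmaz. Sobolev duals for random frames and $\Sigma\Delta$ quantization of compressed sensing measurements. arXiv:1002.0182. Journal version, with M.~Lammers: \emph{Found. Comput. Math.} 13 (2013).

\bibitem{HS} T.~Huynh and R.~Saab. Fast binary embeddings and quantized compressed sensing with structured matrices. \emph{Comm. Pure Appl. Math.} 73 (2020).

\bibitem{Jacques} L.~Jacques. Error decay of (almost) consistent signal estimations from quantized Gaussian random projections. \emph{IEEE Trans. Inform. Theory} 62 (2016). arXiv:1406.0022.

\bibitem{KSY} F.~Krahmer, R.~Saab and \"O.~Y{\i}lmaz. Sigma-Delta quantization of sub-Gaussian frame expansions and its application to compressed sensing. \emph{Inf. Inference} 3 (2014). arXiv:1306.4549.

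\bibitem{KL} J.~Kuelbs and W.~V. Li. Metric entropy and the small ball problem for Gaussian measures. \emph{J. Funct. Anal.} 116 (1993).

\bibitem{Maurey} B.~Maurey. Some deviation inequalities. \emph{Geom. Funct. Anal.} 1 (1991).

\bibitem{Mendelson} S.~Mendelson. Learning without concentration. \emph{J. ACM} 62 (2015).

\bibitem{PW} A.~M. Powell and J.~T. Whitehouse. Error bounds for consistent reconstruction: random polytopes and coverage processes. \emph{Found. Comput. Math.} 16 (2016).

\bibitem{Prokhorov} Yu.~V. Prokhorov. Convergence of random processes and limit theorems in probability theory. \emph{Theory Probab. Appl.} 1 (1956).

\bibitem{SWY} R.~Saab, R.~Wang and \"O.~Y{\i}lmaz. Quantization of compressive samples with stable and robust recovery. \emph{Appl. Comput. Harmon. Anal.} 44 (2018). arXiv:1504.00087.

\bibitem{TV1} N.~T. Thao and M.~Vetterli. Deterministic analysis of oversampled A/D conversion and decoding improvement based on consistent estimates. \emph{IEEE Trans. Signal Process.} 42 (1994).

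\bibitem{TV2} N.~T. Thao and M.~Vetterli. Lower bound on the mean squared error in multi-loop $\Sigma\Delta$ modulation with periodic bandlimited signals. \emph{Asilomar Conference on Signals, Systems and Computers}, 1994.

\bibitem{Wang} R.~Wang. Sigma Delta quantization with harmonic frames and partial Fourier ensembles. arXiv:1511.05671.

\end{thebibliography}

\end{document}
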